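\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lcm}{lcm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title{Polynomial Diameter Bounds for Extending\\Partial Tilings of the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
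Let $\Omega\subset\R$ be a bounded measurable set of measure one and
diameter $D$. We prove that if translates of $\Omega$ cover an interval
of length $400D^3$ exactly once, then they extend to a unique tiling of
$\R$. No regularity of $\Omega$ and no arithmetic condition on the
translations is assumed. The proof continues the partial tiling by a
linear recurrence and shows that a first failure of this continuation
would force a matrix of small rank to contain a large triangular
submatrix. For a set of integers of diameter $D$, any interval of more
than $D(D+1)/2$ integers suffices. This replaces the exponential
pigeonhole bound and is optimal up to a factor $2+o(1)$. It follows that
the packing and covering densities of a set of integers that does not
tile differ from one by at least a constant times $D^{-2}$, and this
order is attained. We also bound the period of every tiling of $\R$ by
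$\Omega$ in terms of $D$ alone.
\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification.}
Primary 52C22; Secondary 05B45, 11B37, 11B75.

\smallskip
\noindent\textit{Key words and phrases.}
Translational tilings, integer tilings, Heesch problem, linear
recurrences, diameter bounds.

\section{Introduction and main results}

Let $\Omega\subset\R$ be bounded and measurable, with Lebesgue measure
$|\Omega|>0$. The translates $\Omega+b$, $b\in B$, are said to
\emph{tile} a set $E\subset\R$ if
\begin{equation}\label{eq:tile}
 \sum_{b\in B}\one_\Omega(x-b)=1
 \qquad\text{for almost every }x\in E.
\end{equation}
Outside $E$ they may overlap or leave gaps. How long an interval must
be tiled before one can conclude that $\Omega$ tiles $\R$? This is a
one-dimensional form of Heesch's problem. The set $\Omega$ may have
structure at arbitrarily small scales, and the translations are
arbitrary real numbers, so it is not evident that any length depending
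only on the size of $\Omega$ will do.

Write $\diam(\Omega)$ for the difference between the essential supremum
and the essential infimum of $\Omega$. We show that a length polynomial
in the diameter is enough.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R$ be a bounded measurable set of positive measure.
Suppose that finitely many translates of $\Omega$ tile an interval $I$
with
\begin{equation}\label{eq:main}
 |I|\ge400\,\frac{\diam(\Omega)^3}{|\Omega|^2}.
\end{equation}
Then $\Omega$ tiles $\R$. More precisely, those of the given translates
that meet $I$ in positive measure belong to exactly one tiling of $\R$.
\end{theorem}

Complete tilings of the line are well understood. By the work of
Lagarias and Wang \cite{LW} and of Kolountzakis and Lagarias \cite{KL},
they are periodic, and any two translations differ by a rational
multiple of the period. Those arguments start from a tiling of all of
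$\R$. We know of no earlier bound in place of \eqref{eq:main}, of any
order of growth, that depends only on $\diam(\Omega)$ and $|\Omega|$.

For a finite set $A\subset\Z$, there is also an algebraic criterion.
Normalize $\min A=0$, put $A(X)=\sum_{a\in A}X^a$, and let $S_A$ be the
set of prime powers $s$ with $\Phi_s\mid A(X)$. Coven and Meyerowitz
\cite{CM} introduced the conditions
\begin{align*}
 \textnormal{(T1)}\quad & \#A=\prod_{s\in S_A}\Phi_s(1),\\
 \textnormal{(T2)}\quad & \Phi_{s_1\cdots s_k}\mid A(X)
 \quad\text{for pairwise coprime }s_1,\ldots,s_k\in S_A.
\end{align*}
They proved that the two conditions imply tiling and that (T1) is
necessary. The necessity of (T2) is proved in a recent preprint of
Prajapati \cite{Prajapati}. Under these conditions, the sharp diameter
bound of Tan and Zhang \cite{TZ} gives a tiling of period at most
$p\diam(A)/(p-1)$, where $p$ is the least prime divisor of $\#A\ge2$.
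Thus the diameter controls how soon a tile can close up into a periodic
tiling. Our question is the complementary one, namely how long a set
that does not tile can appear to do so. Newman's pigeonhole argument
\cite{Newman} gives a bound of order $2^{\diam(A)}$. The correct order
is quadratic.

\begin{theorem}\label{thm:integer}
Let $A\subset\Z$ be finite, with diameter $D\ge1$, and let $k\ge1$.
Suppose that distinct translates of $A$ cover each of $L$ consecutive
integers exactly $k$ times, where
\begin{equation}\label{eq:integer}
 L>\frac{D(D+1)}2.
\end{equation}
Then the translates meeting these integers belong to a unique family of
distinct translates that covers every integer exactly $k$ times.
\end{theorem}

In his proof that Heesch numbers in three dimensions are unbounded,
Ba\v si\'c \cite[Section~3]{Basic} found four-point sets of diameter $D$
that tile $D^2/4-O(D)$ consecutive integers but do not tile $\Z$.
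Theorem~\ref{thm:integer} shows that no set of integers does better by
more than a factor $2+o(1)$. The same examples show that the right side
of \eqref{eq:main} cannot be replaced by $o(\diam(\Omega)^2/|\Omega|)$.
We do not determine the optimal exponent on the real line, which
therefore lies between $2$ and $3$.

The two theorems give a gap between tiles and all other sets of
integers. For $B\subset\Z$, the translates $A+b$ form a packing if
$\one_A*\one_B\le1$ and a covering if $\one_A*\one_B\ge1$. The density
of a packing is the upper mean value of $\one_A*\one_B$, and that of a
covering is its lower mean value.

\begin{corollary}\label{cor:gap}
Let $A\subset\Z$ be finite, with diameter $D\ge1$, and put
\begin{equation}\label{eq:H}
 H=\min\left\{\frac{D(D+1)}2+1,\
 \left\lceil\frac{400(D+1)^3}{(\#A)^2}\right\rceil\right\}.
\end{equation}
If $A$ has a packing of density greater than $1-1/H$, or a covering of
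density less than $1+1/H$, then $A$ tiles $\Z$.
\end{corollary}

With the results quoted above, either hypothesis implies (T1), (T2),
and the existence of a tiling of period at most $2D$. The order
$D^{-2}$ of the gap is attained in Example~\ref{ex:four}.

Our last result concerns the tiling produced by
Theorem~\ref{thm:main}. Its period is controlled by the same ratio of
diameter to measure.

\begin{theorem}\label{thm:period}
Let $\Omega\subset\R$ be a bounded measurable set whose translates by
$\Lambda$ tile $\R$, and put $\delta=\diam(\Omega)/|\Omega|$. The least
period of $\Lambda$ is $N|\Omega|$, where $N$ is an integer all of whose
prime-power divisors are at most $4\delta$. In particular,
\begin{equation}\label{eq:period}
 N\mid\lcm(1,2,\ldots,\lfloor4\delta\rfloor).
\end{equation}
\end{theorem}

The periods of integer tilings have been bounded by Kolountzakis
\cite{Kolountzakis}, Bir\'o \cite{Biro}, and Greenfeld and Tao
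\cite{GT}, and Steinberger \cite{Steinberger} showed that they can be
superpolynomial in the diameter. These upper bounds grow when the same
subset of $\R$ is described on a finer grid, whereas \eqref{eq:period}
is invariant under scaling.

The proof of Theorem~\ref{thm:main} has two steps. First, the indicator
of the given translations satisfies a linear recurrence with real
shifts. The recurrence continues it to a function $u$ that solves the
tiling equation on a half-line, possibly with weights other than $0$
and $1$. Second, as long as $u$ describes a genuine tiling, it satisfies
the quadratic relations
\begin{equation}\label{eq:intro-quadratic}
 u(x-a)^2=u(x-a),\qquad u(x-a)u(x-a')=0
 \qquad(a,a'\in\Omega,\ a\ne a').
\end{equation}
Normalize $|\Omega|=1$ and put $D=\diam(\Omega)$. Because of the
recurrence, the translates of the errors in these relations span a
space of normalized dimension $O(D^2)$. If the relations hold along an
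interval of length $L$ and then fail, that dimension is at least a
constant times $L/D$.

Both kinds of dimension count have precedents. Comparing a triangular
pattern with the rank of an entrywise product is the idea behind the
bound of Dietzfelbinger, Hromkovi\v c and Schnitger for fooling sets
\cite{DHS}; linear recurrences were brought into that subject by
Friesen, Hamed, Lee and Theis \cite{FHLT}. Measuring dimension along
almost invariant sets is standard for modules over amenable groups; see
Elek \cite{Elek}. The versions needed here are elementary and are
proved in full.

Section~\ref{sec:recurrence} constructs the continuation, and
Section~\ref{sec:rank} proves Theorem~\ref{thm:main}.
Section~\ref{sec:integers} treats sets of integers and gives the
examples. Theorem~\ref{thm:period} is proved in
Section~\ref{sec:periods}.

\section{Continuation by a linear recurrence}\label{sec:recurrence}

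After a dilation, a translation, and a change on a null set, we may
assume in this section and the next that
\begin{equation}\label{eq:normal}
 |\Omega|=1,\qquad \Omega\subset[0,D),\qquad D=\diam(\Omega)\ge1.
\end{equation}
In particular, $|\Omega\cap(0,\varepsilon)|>0$ for every
$\varepsilon>0$. We take $I=[0,L]$ with $L>2D$, and let $B$ be the
finite set of translations whose tiles meet $I$ in positive measure.
Thus $B\subset(-D,L)$ and \eqref{eq:tile} holds on $I$.

A \emph{weight} is a function $v:\R\to\R$ that is nonzero at only
finitely many points of each half-line $(-\infty,x]$. These points are
its \emph{atoms}. We write
\[
 (f*v)(x)=(v*f)(x)=\sum_bv(b)f(x-b);
\]
all such sums below are finite.

\begin{lemma}[Unique continuation]\label{lem:unique}
Let $v$ be a weight and let $\alpha\le\beta$. If $v=0$ on
$[\alpha-D,\alpha)$ and $\one_\Omega*v=0$ almost everywhere on
$(\alpha,\beta)$, then $v=0$ on $[\alpha,\beta)$.
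\end{lemma}

\begin{proof}
Otherwise let $b$ be the first atom in $[\alpha,\beta)$. For small
$\varepsilon>0$ we have
$(\one_\Omega*v)(x)=v(b)\one_\Omega(x-b)$ on $(b,b+\varepsilon)$.
This is nonzero on a set of positive measure.
\end{proof}

The group generated by $B$ may be dense in $\R$. To count dimensions we
use discrete sets that are almost invariant under finitely many
prescribed translations. A \emph{grid} is a nonempty set $F\subset\R$
such that $F+D=F$ and
\[
 m(F)=\#\bigl(F\cap[0,D)\bigr)<\infty.
\]
For every integer $j\ge1$, a half-open interval of length $jD$ contains
exactly $j\,m(F)$ points of $F$. For every measurable $Y\subset\R$,
\begin{equation}\label{eq:average}
 \frac1D\int_0^D\#\bigl(Y\cap(F+\theta)\bigr)\,d\theta
 =\frac{m(F)|Y|}{D}.
\end{equation}

\begin{lemma}[Almost invariant grids]\label{lem:grid}
Let $Q\subset\R$ be finite, with $0\in Q$, and let $\varepsilon>0$.
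There is a grid $F\supset Q$ with $m(F+Q)\le(1+\varepsilon)m(F)$.
\end{lemma}

\begin{proof}
Let $F_j$ be the sum of $D\Z$ and $j$ copies of $Q$. Then
$F_{j+1}=F_j+Q$ and $m(F_j)\le(j+1)^{\#Q}$. Hence the ratio
$m(F_{j+1})/m(F_j)$ cannot exceed $1+\varepsilon$ for all $j\ge1$.
\end{proof}

\begin{proposition}\label{prop:continuation}
There are a weight $u$ and a finitely supported function $c$, with
$\supp c\subset[0,2D)$ and $c(0)=1$, such that
\begin{align}
 u(x)&=\one_B(x) &&\text{for all }x<L,\label{eq:agree}\\
 (\one_\Omega*u)(x)&=1 &&\text{for almost all }x>0,\label{eq:signed}\\
 (c*u)(x)&=0 &&\text{for all }x\ge D.\label{eq:recurrence}
\end{align}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:grid} with $Q=B\cup\{0,D/3,2D/3\}$ and
$\varepsilon=1/2$, and put $m=m(F)\ge3$. We look for a function $c_0$
supported on $F\cap[0,2D)$ such that
\begin{equation}\label{eq:c0}
 \sum_sc_0(s)=0,\qquad c_0*\one_B=0\quad\text{on }[D,2D).
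\end{equation}
There are $2m$ unknowns. Since $c_0*\one_B$ is supported on $F+Q$, there
are at most $1+3m/2<2m$ equations. Hence a nonzero solution exists.
By \eqref{eq:tile} and the first equation in \eqref{eq:c0},
\[
 \one_\Omega*(c_0*\one_B)=c_0*(\one_\Omega*\one_B)=0
 \qquad\text{almost everywhere on }(2D,L).
\]
Lemma~\ref{lem:unique} now shows that $c_0*\one_B=0$ on $[D,L)$.

Let $\tau=\min\supp c_0$ and $c(s)=c_0(s+\tau)/c_0(\tau)$. Then
$c(0)=1$, $\supp c\subset[0,2D-\tau)$, and $c*\one_B=0$ on
$[D-\tau,L-\tau)$. The values of $c$ sum to zero, so $\supp c$ has a
least positive element $\sigma$. Put $u=\one_B$ on $(-\infty,L-\tau)$
and define
\[
 u(x)=-\sum_{s>0}c(s)u(x-s)\qquad(x\ge L-\tau),
\]
proceeding through successive intervals of length $\sigma$. Each step
adds finitely many atoms, so $u$ is a weight. By construction $c*u=0$
on $[D-\tau,\infty)$, which gives \eqref{eq:recurrence}.

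The function $h=\one_\Omega*u-1$ vanishes almost everywhere on
$(0,L-\tau)$. Moreover, $c*h=\one_\Omega*(c*u)=0$ on
$[2D-\tau,\infty)$. For $x\ge L-\tau$, this expresses $h(x)$ as a fixed
linear combination of the values $h(x-s)$ with $s\in\supp c$, $s>0$,
and all these arguments are positive. Induction over intervals of
length $\sigma$ proves \eqref{eq:signed}. Finally,
Lemma~\ref{lem:unique}, applied to $u-\one_B$ with $\alpha=L-\tau$ and
$\beta=L$, gives \eqref{eq:agree}.
\end{proof}

\section{Quadratic relations and the first failure}\label{sec:rank}

If $u$ takes only the values $0$ and $1$, then \eqref{eq:signed} is a
tiling of $(0,\infty)$ that continues the given one. We show that this
is the case when $L$ is large.

\begin{proposition}\label{prop:bound}
If the weight $u$ of Proposition~\ref{prop:continuation} takes a value
outside $\{0,1\}$, then $L<384D^3+3D$.
\end{proposition}

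Assume that $u$ takes such a value, and let $x_0$ be the first point at
which it does. By \eqref{eq:agree}, $x_0\ge L$. For $x\in\R$ and
$a,a'\in\Omega$, define
\begin{equation}\label{eq:G}
 G_x(a,a')=\bigl(u(x-a)-\delta_{a,a'}\bigr)\,u(x-a'),
\end{equation}
where $\delta_{a,a'}$ is the Kronecker symbol. The matrix $G_x$ records
the errors in \eqref{eq:intro-quadratic}.

All atoms below $x_0$ have weight one. By \eqref{eq:signed}, the points
of $(0,x_0)$ that lie in two of the corresponding tiles form a null set
$\mathcal N$. Remove from $\Omega$ the finitely many null sets
$\mathcal N-b$, where $b<x_0$ is an atom. This affects none of the
preceding statements, and afterwards
\begin{equation}\label{eq:vanish}
 G_x(a,a')=0\qquad(0<x<x_0,\quad a,a'\in\Omega).
\end{equation}

We know nothing about the size or the support of $u$ beyond $x_0$. The
next lemma finds a triangular pattern that does not depend on those
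values.

\begin{lemma}[Pivots]\label{lem:pivots}
There is a measurable set $Y\subset\Omega$ with $|Y|\ge1/2$ and the
following property. For each $a\in Y$ there are a point $x_a\ge x_0$, a
set $E_a\subset(0,\infty)$ with $\#E_a\le8D$, and a finite linear
combination
\[
 g_a(x,a_1)=\sum_{a'\in\Omega}\lambda_a(a')\,G_x(a_1,a')
\]
such that
\begin{enumerate}
\item[\textup{(i)}] $g_a(x_a,a)\ne0$;
\item[\textup{(ii)}] $g_a(x_a,a_1)=0$ if $a_1\in Y$ and $a_1>a$;
\item[\textup{(iii)}] $g_a(x_a-s,a_1)=0$ for all $a_1\in\Omega$ if
$0<s<x_0$ and $s\notin E_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\le x_0$, put
\[
 Z(y)=\{a\in\Omega:\ a+b\in\Omega+\tilde b
 \text{ for some atoms }0<b<\tilde b\le y\}.
\]
This is a finite union of measurable sets. By its definition, the
translates of $\Omega\setminus Z(y)$ by the atoms in $(0,y]$ are
pairwise disjoint. From now on let $y$ be the first atom in $(0,x_0]$
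with $|Z(y)|\ge1/2$, and put $y=x_0$ if there is none.

Let $K$ be the set of atoms in $[x_0-D,y)$; they are positive because
$x_0>2D$. If $K\ne\varnothing$, then $\Omega\setminus Z(\max K)$ has
measure greater than $1/2$. Its translates by the elements of $K$ are
disjoint subsets of $[x_0-D,x_0+D]$. Therefore
\begin{equation}\label{eq:K}
 \#K\le4D.
\end{equation}

Suppose first that $|Z(y)|\ge1/2$, and take $Y=Z(y)$. For $a\in Y$,
choose atoms $0<b<\tilde b\le y$ and a point $\tilde a\in\Omega$ with
$a+b=\tilde a+\tilde b$. Call this common value $x_a$, and set
\[
 g_a(x,a_1)=\frac{G_x(a_1,\tilde a)}{u(\tilde b)}
            -\frac{G_x(a_1,a)}{u(b)}.
\]
At $x=x_a$ the two terms $u(x_a-a_1)$ cancel, leaving
\[
 g_a(x_a,a_1)=\delta_{a_1,a}-\delta_{a_1,\tilde a}.
\]
Since $\tilde a<a$, both (i) and (ii) hold. Also $x_a>0$, so (i) and
\eqref{eq:vanish} force $x_a\ge x_0$.

Suppose next that $|Z(y)|<1/2$. Then $y=x_0$, and we take
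\[
 Y=\Omega\setminus Z(x_0),\qquad x_a=x_0+a,\qquad
 g_a(x,a_1)=G_x(a_1,a).
\]
Here $g_a(x_a,a)=(u(x_0)-1)u(x_0)\ne0$. If $a_1>a$ and
$g_a(x_a,a_1)\ne0$, then $b=x_0+a-a_1$ is an atom in $(0,x_0)$, and
$a_1+b\in\Omega+x_0$. Thus $a_1\in Z(x_0)$, which proves (ii).

In both cases $\lambda_a$ is supported on at most two points $a'$, and
each of them satisfies $x_a-a'\le y$. Let $0<s<x_0$ and suppose that
$g_a(x_a-s,a_1)\ne0$. By \eqref{eq:vanish} we have $x_a-s\ge x_0$, and
by \eqref{eq:G} the number $x_a-s-a'$ is an atom for some
$a'\in\supp\lambda_a$. This atom lies in $[x_0-D,y)$ and hence in $K$.
So (iii) holds with
\[
 E_a=\{x_a-a'-b:\ a'\in\supp\lambda_a,\ b\in K\}\cap(0,\infty),
\]
and $\#E_a\le8D$ by \eqref{eq:K}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
We may assume $L\ge3D$. Put
\[
 j=\lfloor L/D\rfloor-2,\qquad \ell=jD\le L-2D.
\]
Let $Q$ consist of the numbers $-\sigma$, where $\sigma\le\ell+2D$ is a
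sum, possibly empty and with repetitions allowed, of positive elements
of $\supp c$. This is a finite set containing $0$. Fix $\varepsilon>0$,
take the grid $F$ from Lemma~\ref{lem:grid}, and write
\[
 F'=F+Q,\qquad m=m(F),\qquad m'=m(F')\le(1+\varepsilon)m.
\]
With $Y$ as in Lemma~\ref{lem:pivots}, consider the finite set
\[
 R=\{(t,a):\ t\in F\cap[0,\ell),\ a\in Y,\ t-a\in F+\theta\}.
\]
There are $jm$ choices of $t$. Applying \eqref{eq:average} to each of
the sets $t-Y$, we can fix $\theta$ so that
\begin{equation}\label{eq:R}
 \#R\ge\frac{jm^2}{2D}.
\end{equation}
Let $\mathcal V$ be the space of real functions on $R$ spanned by
\begin{equation}\label{eq:columns}
 (t,a)\longmapsto G_{t+z}(a,a')\qquad(z\ge2D,\quad a'\in\Omega).
\end{equation}
We estimate its dimension from both sides.

\smallskip
\emph{The upper bound.}
Let $\mathcal U$ be the space of functions $w:\R\to\R$ satisfying
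\[
 w(t)=-\sum_{s>0}c(s)w(t-s)\qquad(t\ge0).
\]
Given $t\in[-D,\ell)$, apply this identity repeatedly until all
arguments are negative. We obtain
\begin{equation}\label{eq:reduce}
 w(t)=\sum_{\substack{q\in Q\\-2D\le t+q<0}}\kappa(t,q)\,w(t+q)
 \qquad(w\in\mathcal U),
\end{equation}
with coefficients $\kappa(t,q)$ that do not depend on $w$. By
\eqref{eq:recurrence}, the functions $w=u(\,\cdot+z-a')$ and
$\tilde w=u(\,\cdot+z)$ belong to $\mathcal U$ when $z\ge2D$. The
function \eqref{eq:columns} equals
\begin{equation}\label{eq:split}
 w(t)\tilde w(t-a)-w(t)\delta_{a,a'}.
\end{equation}

By \eqref{eq:reduce}, the first term of \eqref{eq:split} is a fixed
linear image of the array of products $w(t')\tilde w(t'')$, indexed by
\[
 t'\in F'\cap[-2D,0),\qquad t''\in(F'+\theta)\cap[-2D,0).
\]
These terms therefore span a space of dimension at most $4m'^2$.
If $(t,a)\in R$ and $q\in Q$, then $t+q\in F'$ and
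$t+q-a\in F'+\theta$. Hence the second term of \eqref{eq:split} is a
fixed linear image of the array $w(t')\delta_{a,a'}$, indexed by the
pairs $(t',a)$ with
\[
 t'\in F'\cap[-2D,0),\qquad a\in[0,D),\qquad t'-a\in F'+\theta.
\]
There are $2m'^2$ such pairs. Thus
\begin{equation}\label{eq:upper}
 \dim\mathcal V\le6m'^2.
\end{equation}

\smallskip
\emph{The lower bound.}
Form a random set $T\subset F\cap[0,\ell)$ by including each point
independently with probability $1/(16D)$. Call $(t,a)\in R$ \emph{good}
if $t\in T$ and $(t-E_a)\cap T=\varnothing$. Since $0\notin E_a$, each
pair is good with probability at least
\[
 \frac1{16D}\left(1-\frac{8D}{16D}\right)=\frac1{32D}.
\]
Fix $T$ for which at least $\#R/(32D)$ pairs are good. To a good pair
$(t,a)$ attach the function
\[
 f_{t,a}(t_1,a_1)=g_a(x_a+t_1-t,\,a_1).
\]
It lies in $\mathcal V$, because $x_a-t\ge L-\ell\ge2D$.

Order the good pairs by increasing $t$ and, for equal $t$, by
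decreasing $a$. Part (i) of Lemma~\ref{lem:pivots} gives
$f_{t,a}(t,a)\ne0$. Let $(t_1,a_1)$ be an earlier good pair. If $t_1=t$,
then $a_1>a$, and $f_{t,a}(t_1,a_1)=0$ by (ii). If $t_1<t$, then
$s=t-t_1$ lies in $(0,x_0)$, and $s\notin E_a$ because $t_1\in T$.
Then $f_{t,a}(t_1,a_1)=0$ by (iii). The values of the functions
$f_{t,a}$ at the good pairs thus form a triangular matrix with nonzero
diagonal, and
\begin{equation}\label{eq:lower}
 \dim\mathcal V\ge\frac{\#R}{32D}.
\end{equation}

Combining \eqref{eq:R}, \eqref{eq:upper}, and \eqref{eq:lower} gives
$j\le384(1+\varepsilon)^2D^2$. Let $\varepsilon\to0$ and use
$L<(j+3)D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the normalization \eqref{eq:normal}, the hypothesis reads
$L\ge400D^3$. Since $D\ge1$, Proposition~\ref{prop:bound} shows that
$u$ is the indicator of a set $\Lambda^+$. The translates by
$\Lambda^+$ tile $(0,\infty)$, and $\Lambda^+\cap(-\infty,L)=B$.

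The reflection $x\mapsto L-x$ replaces $\Omega$ by $D-\Omega$ and $B$
by $L-D-B$. Applying the same argument and reflecting back, we obtain
a set $\Lambda^-$ whose translates tile $(-\infty,L)$, with
$\Lambda^-\cap(-D,\infty)=B$. The set
$\Lambda=\Lambda^-\cup\Lambda^+$ agrees with $\Lambda^+$ on
$(-D,\infty)$ and with $\Lambda^-$ on $(-\infty,L)$. Its translates
therefore tile $\R$.

Let $\Lambda'\supset B$ be another tiling set. It is locally finite,
since its tiles are bounded, have measure one, and are almost disjoint.
Every translate by a point of $(-D,L)$ meets $I$ in positive measure,
so $\Lambda'\cap(-D,L)=B$. Apply Lemma~\ref{lem:unique} with $\alpha=L$
to the restriction of $\one_\Lambda-\one_{\Lambda'}$ to $(-D,\infty)$.
It shows that the two sets agree on this half-line. Reflection gives
$\Lambda'=\Lambda$.
\end{proof}

\begin{remark}\label{rem:plane}
The extension property fails in the plane, even for the unit square.
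Start from the standard tiling of a disc of radius $5n$ centred at the
origin, with $n$ a large integer. Shift the squares in $\{x\ge4n\}$
vertically by $1/2$ and those in $\{y\ge4n\}$ horizontally by $1/2$.
The two regions are disjoint within the disc, so we again obtain a
tiling of the disc. It does not extend, because every tiling of the
plane by translates of a square consists of rows or of columns.
\end{remark}

\section{Quadratic bounds for sets of integers}\label{sec:integers}

For a set of integers, the tiling equation is itself a recurrence. The
first relation in \eqref{eq:intro-quadratic} then suffices on its own.

\begin{proof}[Proof of Theorem~\ref{thm:integer}]
Assume that $\min A=0$ and that $\one_A*\one_B=k$ on
$\{0,\ldots,L-1\}$. Since $0,D\in A$, a solution of $\one_A*u=k$ on $\Z$
is determined by any $D$ consecutive values, and these can be
prescribed freely. Let $u$ be the solution that agrees with $\one_B$ on
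$\{-D,\ldots,-1\}$. Then $u=\one_B$ on $\{-D,\ldots,L-1\}$, which is the
set of $b$ for which $A+b$ meets the given interval. It remains to show
that $u^2=u$.

Let $V$ be the $D$-dimensional space of solutions of $\one_A*v=0$. Let
$W$ be spanned by the constants, by $V$, and by the pointwise products
of two elements of $V$. By \eqref{eq:integer},
\[
 \dim W\le1+D+\frac{D(D+1)}2\le L+D.
\]
The shift acts invertibly on $W$. By the Cayley--Hamilton theorem, all
elements of $W$ satisfy a recurrence of order $\dim W$ whose first and
last coefficients are nonzero. Now $u-k/\#A\in V$, so $u^2-u\in W$.
This sequence vanishes at $L+D$ consecutive integers, and hence
everywhere.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Under either hypothesis, there are $H$ consecutive integers each of
which is covered exactly once. If $H$ is the first number in
\eqref{eq:H}, apply Theorem~\ref{thm:integer}. Otherwise apply
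Theorem~\ref{thm:main} to $\Omega=A+[0,1)$, which has measure $\#A$ and
diameter $D+1$. It gives a tiling set $\Lambda\subset\R$. For almost
every $\theta$,
\[
 \sum_{\lambda\in\Lambda}\one_A(i+\lfloor\theta-\lambda\rfloor)
 =\sum_{\lambda\in\Lambda}\one_\Omega(i+\theta-\lambda)=1
 \qquad(i\in\Z),
\]
so $A$ tiles $\Z$.
\end{proof}

The sets in the next example are those of Ba\v si\'c
\cite[Section~3]{Basic}. We arrange their translates periodically, so
that the example also applies to densities.

\begin{example}[The quadratic order is attained]\label{ex:four}
Let $n\ge2$ be even, and put
\[
 A=\{0,\,n-1,\,n+1,\,2n\},\qquad
 A(X)=(1+X^{n-1})(1+X^{n+1}).
\]
Here $D=2n$ and $S_A=\{2\}$. Condition (T1) fails, so $A$ does not tile
$\Z$. Since $\gcd(n-1,n+1)=1$, the homomorphism
\[
 \Z^2\to\Z/(n^2+1)\Z,\qquad (i,j)\mapsto(n-1)i+(n+1)j,
\]
is onto. Its kernel contains $(n,1)$ and $(-1,n)$, and comparison of
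indices shows that they generate it. These vectors are orthogonal.
Apart from them and their negatives, every nonzero vector of the kernel
has squared length at least $2(n^2+1)$. Hence every nonzero vector of
the kernel has a coordinate of absolute value at least $n$, and the
homomorphism is injective on $\{0,\ldots,n-1\}^2$.

Dividing this square into $2\times2$ blocks shows that the translates
of $A$ by
\[
 B=\{2(n-1)i+2(n+1)j:\ 0\le i,j<n/2\}+(n^2+1)\Z
\]
are disjoint and miss exactly one residue class modulo $n^2+1$. They
tile $n^2=D^2/4$ consecutive integers and form a packing of density
$1-4/(D^2+4)$. One more translate in each period gives a covering of
density $1+12/(D^2+4)$.

The set $\Omega=A+[0,1)$ does not tile $\R$, by the last step in the
proof of Corollary~\ref{cor:gap}. Its translates tile an interval of
length $n^2=(1-o(1))\diam(\Omega)^2/|\Omega|$.
\end{example}

\begin{example}[Dense sets]\label{ex:dense}
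If $\#A\ge\eta D$ for a fixed $\eta>0$, the second term in \eqref{eq:H}
is $O_\eta(D)$. The gap in Corollary~\ref{cor:gap} then has order
$1/D$. This order is attained by $A=\{0,\ldots,D\}\setminus\{1\}$ with
$D\ge3$. Every translate of $A$ that contains $1$ meets $A$, so $A$ does
not tile. Its translates by $(D+1)\Z$ form a packing of density
$1-1/(D+1)$.
\end{example}

\section{Periods of the completed tiling}\label{sec:periods}

We first prove the integer form of Theorem~\ref{thm:period}. We use the
uncertainty principle of Donoho and Stark \cite{DS}: a nonzero function
on $\Z/m\Z$ that is a linear combination of $r$ characters is nonzero
at $m/r$ points or more.

\begin{proposition}\label{prop:period}
Let $A\oplus B=\Z$, where $A$ is finite with diameter $D$. Write the
least period of $B$ as $M=N\cdot\#A$. If $p$ is prime and $p^k\mid N$
with $k\ge1$, then
\begin{equation}\label{eq:prime-power}
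 p^k\le\frac{2p}{p-1}\cdot\frac{D}{\#A}.
\end{equation}
\end{proposition}

\begin{proof}
Assume $\min A=0$, and regard $B$ as a subset of $\Z/M\Z$ with $N$
elements. Every $M$th root of unity other than $1$ is a zero of
$A(X)B(X)$. We may assume that $k=v_p(N)$. Write $M=p^em$ with
$p\nmid m$.

We begin with the counting argument of \cite[Lemma~2.1]{CM}. Each of
$\Phi_p,\ldots,\Phi_{p^e}$ divides $A(X)$ or $B(X)$ and has value $p$
at $1$. Since $v_p(\#A)=e-k$, at least $k$ of them divide $B(X)$. If
$\Phi_{p^i}\mid B(X)$, the points of $B$ in any class modulo $p^{i-1}$
are divided equally among its $p$ subclasses modulo $p^i$. It follows
that
\begin{equation}\label{eq:classes}
 \#\{b\in B:b\equiv x\bmod p^e\}\le\frac N{p^k}
 \qquad\text{for every }x.
\end{equation}

By the minimality of $M$, the function
$f(x)=\one_B(x-M/p)-\one_B(x)$ on $\Z/M\Z$ is nonzero. Its Fourier
support is
\[
 \Sigma=\{\zeta:\ \zeta^M=1,\ (\zeta^{M/p}-1)B(\zeta)\ne0\}.
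\]
This set is invariant under Galois conjugation. Its elements have order
divisible by $p^e$ and are zeros of $A(X)$. Hence $\Sigma$ consists of
all products of a primitive $p^e$th root of unity with an element of
some set $\Sigma'$ of $m$th roots of unity, and
\[
 p^{e-1}(p-1)\,\#\Sigma'=\#\Sigma\le D.
\]
Restrict $f$ to a class modulo $p^e$ on which it is not identically
zero. The restriction is a linear combination of $\#\Sigma'$ characters
of $\Z/m\Z$. By \eqref{eq:classes}, it is nonzero at no more than
$2N/p^k$ points. The uncertainty principle gives
\[
 \frac{2N}{p^k}\ge\frac m{\#\Sigma'}\ge\frac{p-1}{p}\cdot\frac MD,
\]
which is \eqref{eq:prime-power}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:period}]
Every tiling of $\R$ by a bounded measurable set is periodic
\cite[Theorem~6.1]{KL}, and the differences of its translations are
rational multiples of the period \cite[Section~4]{LW}; see \cite{GGRT}
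for this combination of results in the measurable setting. After a
dilation and a translation, we may thus assume that $\Lambda\subset\Z$.
Let $M$ be its least period and $N$ the number of its points in a
period.

For almost every $\theta\in[0,1)$, the set
$A_\theta=\{i\in\Z:\theta+i\in\Omega\}$ satisfies
$A_\theta\oplus\Lambda=\Z$ and $\diam(A_\theta)\le\diam(\Omega)$. In
particular $\#A_\theta=M/N$, and integration over $\theta$ gives
$|\Omega|=M/N$. Apply Proposition~\ref{prop:period} to one such
$A_\theta$, and use $2p/(p-1)\le4$.
\end{proof}

\begin{example}\label{ex:period}
For an integer $n\ge2$, the set $\Omega=[0,1)\cup[n,n+1)$ tiles $\R$
with $\Lambda=\{0,\ldots,n-1\}+2n\Z$. Here $N=n=2\delta-1$. Taking $n$
prime shows that the constant $4$ in Theorem~\ref{thm:period} cannot be
replaced by any number less than $2$.
\end{example}

\end{document}
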